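\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\inte}{int}

\title{Nonlinear elliptic estimates via periodic subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Guerra, Rai\c{t}\u{a} and Schrecker on the gain of integrability of matrix fields with controlled divergence and values in a dual G\aa rding cone, including its two optimality statements. The original proof rests on the existence and regularity theory of $k$-Hessian equations. We need only a smooth periodic subsolution, which we obtain by taking a supremum, and a gradient bound, which comes from one integration by parts. Serre's inequality and the $\Div$-quasiconcavity of the associated integrands follow at the same time.
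\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear elliptic estimates}
A bound on the divergence of a matrix field does not, by itself, make the field more integrable. Serre \cite{Serre} discovered that it does when the field is symmetric and positive semi-definite:
\begin{equation}\label{eq:serre}
\|(\det A)^{1/n}\|_{L^{n/(n-1)}}\le C\|\Div A\|_{L^1}\quad\text{for }A\in C_c^\infty(\R^n,\Sym_n^+).
\end{equation}
De Rosa and Tione \cite{DRT} showed that a more integrable divergence does not improve the exponent on the left. Guerra, Rai\c{t}\u{a} and Schrecker \cite{GRS} then found that a smaller cone does improve it, and they determined the exponent for the duals of the G\aa rding cones.

Let $F_j(M)$ be the $j$-th elementary symmetric polynomial of the eigenvalues of $M\in\Sym_n$, normalized by $F_j(I)=1$. For $2\le k\le n$, set
\begin{gather*}
\Gamma_k=\{M\in\Sym_n:F_1(M),\dots,F_k(M)\ge0\},\\
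\Gamma_k^*=\{A\in\Sym_n:\langle A,M\rangle\ge0\text{ for all }M\in\Gamma_k\}.
\end{gather*}
On these two cones we consider, respectively, the functions
\[
\rho_k=F_k^{1/k},\qquad
\rho_k^*(A)=\inf\Big\{\tfrac1n\langle A,M\rangle:M\in\Gamma_k,\ \rho_k(M)=1\Big\}.
\]
Write $k'=\frac k{k-1}$ and $p^*=\frac{np}{n-p}$, with $p^*=\infty$ if $p\ge n$. The purpose of this paper is to give a simple proof of the following central result of \cite{GRS}.

\begin{bigthm}[{\cite[Theorem B]{GRS}}]\label{thm:div}
Let $2\le k\le n$ and $1\le p\le\infty$. If $k<n$, assume that $p^*>k'$.
\begin{enumerate}
\item[(a)] For each closed convex cone $\K\subset\inte\Gamma_k^*\cup\{0\}$ there is $C=C(n,k,p,\K)$ with
\[
\|A\|_{L^{k'}(\B^n)}\le C\|\Div A\|_{L^p(\B^n)}\quad\text{for all }A\in C_c^\infty(\B^n,\K).
\]
\item[(b)] For each $\e>0$ there is a closed convex cone $\K^\e\subset\inte\Gamma_k^*\cup\{0\}$ such that no constant $C$ satisfies
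\[
\|A\|_{L^{k'+\e}(\B^n)}\le C\|\Div A\|_{L^\infty(\B^n)}\quad\text{for all }A\in C_c^\infty(\B^n,\K^\e).
\]
\item[(c)] The analogue of \eqref{eq:serre},
\begin{equation}\label{eq:rho}
\|\rho_k^*(A)\|_{L^{k'}(\B^n)}\le C\|\Div A\|_{L^p(\B^n)}\quad\text{for all }A\in C_c^\infty(\B^n,\Gamma_k^*),
\end{equation}
holds for $p$ as above. If $k<n$, it fails at the critical exponent $p^*=k'$.
\end{enumerate}
\end{bigthm}

Since $\Gamma_n^*=\Sym_n^+$ and $\rho_n^*=\det^{1/n}$, the case $k=n$, $p=1$ of \eqref{eq:rho} is \eqref{eq:serre}. We prove this case along with the others. In \cite{GRS}, estimate \eqref{eq:rho} is also the source of the $L^k$ estimate for the curl on $\Gamma_k$.

\subsection{The case of exact constraints: quasiconcavity}
For divergence-free periodic fields the same argument gives the sharp constant.

\begin{bigthm}[{\cite[Theorem F]{GRS}}]\label{thm:qc}
Let $2\le k\le n$. If $A\in C^\infty(\T^n,\Gamma_k^*)$ and $\Div A=0$, then
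\[
\int_{\T^n}\rho_k^*(A)^{k'}\dx\le\rho_k^*\Big(\int_{\T^n}A\dx\Big)^{k'}.
\]
For $\alpha>k'$, the function $(\rho_k^*)^\alpha$ fails to be concave along some segment parallel to a singular matrix.
\end{bigthm}

\subsection{Summary and ideas of proof}
Like Serre and the authors of \cite{GRS}, we test $A$ against a Hessian, using the pairing of $\rho_k$ with $\rho_k^*$ that appears in the work of Kuo and Trudinger \cite{KT}. In \cite{GRS} the test function solves a degenerate $k$-Hessian equation in a ball. That proof depends on four substantial results:
\begin{enumerate}
\item[(i)] solvability of the Dirichlet problem in $C^{1,1}$ up to the boundary \cite{CNS,ITW};
\item[(ii)] Trudinger's $L^p$ estimates for the solution \cite{T};
\item[(iii)] the local gradient estimate of Trudinger and Wang \cite{TW};
\item[(iv)] Serre's inequality itself, for the endpoint $k=n$, $p=1$.
\end{enumerate}
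The proof of Theorem \ref{thm:qc} there uses a separate existence theorem on the torus, obtained from a priori estimates, the Evans--Krylov theorem and the continuity method; see also \cite{Li,LL}.

We use none of these results. The pairing only requires an \emph{inequality} $\rho_k(I+\D^2v)\ge f$, and a compactly supported field may be regarded as periodic. On the torus, a translate of a subsolution is again a subsolution after a constant is subtracted, provided that we add a small term of order zero to the inequality. This is enough regularity theory to construct $v$ (Proposition \ref{prop:sub}). Periodicity also bounds $\D v$ independently of $f$ (Proposition \ref{prop:grad}), so nothing has to replace (ii). The matrices used in that bound give both counterexamples as well. Beyond calculus and basic real analysis, we use G\aa rding's concavity theorem, the fact that minors are null Lagrangians, Rademacher's theorem and the embedding $W^{1,1}\subset L^{n/(n-1)}$.

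The individual devices are classical. Bedford and Taylor \cite{BT} bounded second differences of a Perron envelope by using symmetries of the domain, and Lu \cite{Lu} used symmetries for complex Hessian equations on homogeneous manifolds. The vanishing term of order zero comes from homogenization \cite{LPV,Evans}. The gradient bound is a periodic form of the observation of Trudinger and Wang \cite{TW} that $k$-convex functions are subsolutions of a $p$-Laplace equation. Our contribution is to combine these devices so that the theory of Hessian equations is no longer needed.

We know of no other proof of Theorem \ref{thm:div} for general $k$. For $k=n$, Pham \cite{Pham} proved Serre's inequality by the ABP method. More recently, Gennaioli and Rindler \cite{GR} obtained higher integrability for general convex cones with an unspecified exponent, and Memana, Trudinger and Yung \cite{MTY} treated the double divergence on planar cones of non-integer order.

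\subsection{Outline of the paper}
Section \ref{sec:not} fixes notation. Section \ref{sec:cones} contains the two propositions just described. Theorem \ref{thm:qc} is deduced in Section \ref{sec:qc} and Theorem \ref{thm:div} in Section \ref{sec:div}. Section \ref{sec:2d}, which is independent of the rest, gives a short proof of the planar determinant inequality \cite[Theorem A]{GRS}.

\section{Notation}\label{sec:not}
Throughout, $2\le k\le n$. The open unit ball is $\B^n$, and $\T^n=\R^n/\mathbb Z^n$ has measure one. We write $p'$ for the H\"older conjugate of $p$, $\langle A,M\rangle=\tr(AM^\top)$ and $|A|^2=\langle A,A\rangle$. Inequalities between symmetric matrices refer to their quadratic forms. The operator $\Div$ acts on the rows $A_i$ of $A=(a_{ij})$. Derivatives in $x$ are denoted by $\D$, and derivatives in the matrix variable by $\nabla$.

\section{Symmetric cones and $k$-Hessian inequalities}\label{sec:cones}

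\subsection{The cones $\Gamma_k$ and $\Gamma_k^*$}
We use G\aa rding's theorem in the following form \cite{Garding}; see also \cite[\S2]{Wang}. \emph{The set $\Gamma_k$ is a closed convex cone containing $\Gamma_n=\Sym_n^+$, its interior is $\{M\in\Gamma_k:F_k(M)>0\}$, and $\rho_k$ is concave on $\Gamma_k$.}

Put $\rho_k=-\infty$ outside $\Gamma_k$. A concave $1$-homogeneous function is superadditive, so $\rho_k$ is concave and non-decreasing on all of $\Sym_n$. Concavity and homogeneity also give
\begin{equation}\label{eq:tangent}
\rho_k(M)\le\langle\nabla\rho_k(N),M\rangle\quad\text{for }M\in\Gamma_k,\ N\in\inte\Gamma_k,
\end{equation}
with equality at $M=N$. For $M\in\Gamma_k$ and $A\in\Gamma_k^*$ we have
\begin{equation}\label{eq:basic}
n\rho_k(M)\le\tr M,\qquad |M|\le\tr M,\qquad n\rho_k^*(A)\rho_k(M)\le\langle A,M\rangle.
\end{equation}
The first inequality is \eqref{eq:tangent} with $N=I$. The second holds because $\tr M\ge0$ and $(\tr M)^2-|M|^2=n(n-1)F_2(M)\ge0$. The third follows from the definitions. Note also that $\rho_k^*$ is upper semicontinuous, with $0\le\rho_k^*(A)\le\frac1n\tr A$.

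For $\gamma\in\R$ and a unit vector $\nu$, define
\[
P_\gamma(\nu)=I-\frac{\gamma}{n-1}(I-\nu\otimes\nu).
\]

\begin{lemma}\label{lem:P}
If $\gamma<n/k'$, then $P_\gamma(\nu)\in\Gamma_k^*$ and $\rho_k^*(P_\gamma(\nu))=(1-\gamma k'/n)^{1/k'}$. If $0\le\gamma\le n/k'$, then
\begin{equation}\label{eq:P}
\langle P_\gamma(\nu),M\rangle\ge(1-\gamma k'/n)|M|\quad\text{for all }M\in\Gamma_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma<n/k'$ and $N=I-\frac{\gamma}{k-1}\nu\otimes\nu$. Computing in an eigenbasis, we find
\[
F_j(N)=1-\frac{j\gamma}{n(k-1)}>0\quad(j\le k),\qquad \nabla F_k(N)=\frac knP_\gamma(\nu).
\]
Thus $P_\gamma(\nu)=n\rho_k(N)^{k-1}\nabla\rho_k(N)$. By \eqref{eq:tangent} and its equality case, this matrix is in $\Gamma_k^*$ and $\rho_k^*(P_\gamma(\nu))=\rho_k(N)^{k-1}$, which is the first claim. As $\Gamma_k^*$ is closed, it also contains $P_{n/k'}(\nu)$. For \eqref{eq:P}, write $P_\gamma=(1-\theta)I+\theta P_{n/k'}$ with $\theta=\gamma k'/n$, and use $\tr M\ge|M|$.
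\end{proof}

\subsection{Periodic subsolutions}
The polynomial $F_k$ is a linear combination of minors, and minors are null Lagrangians \cite{BCO}. Hence
\begin{equation}\label{eq:null}
\int_{\T^n}F_k(S+\D^2u)\dx=F_k(S)\quad\text{for }S\in\Sym_n
\end{equation}
and all smooth periodic $u$. By mollification, \eqref{eq:null} extends to $u\in C^{1,1}(\T^n)$.

\begin{proposition}\label{prop:sub}
Let $S\in\Gamma_k$ and $0\le f\in C^\infty(\T^n)$, with $\|f\|_{L^k}<\rho_k(S)$. Then there is $v\in C^\infty(\T^n)$ such that, everywhere,
\[
S+\D^2v\in\Gamma_k\quad\text{and}\quad\rho_k(S+\D^2v)\ge f.
\]
\end{proposition}

\begin{proof}
Fix $\e>0$. Call a smooth function $v$ a \emph{subsolution} if
\[
\rho_k(S+\D^2v)\ge f+\e v.
\]
By our convention, this includes the condition $S+\D^2v\in\Gamma_k$. It suffices to find a positive periodic subsolution for some $\e$.

Let $u=u_\e$ be the pointwise supremum of all periodic subsolutions. The constant $-\max f/\e$ is one of them, and each of them satisfies $\e v\le\rho_k(S)$ at its maximum point. Thus $-\max f\le\e u\le\rho_k(S)$.

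\smallskip
\emph{Step 1: translation.} Let $L$ bound $|\D f|$ and $|\D^2f|$. If $v,w$ are periodic subsolutions and $h\in\R^n$, then so are
\[
v(\cdot+h)-\frac{L|h|}\e\qquad\text{and}\qquad\frac{v(\cdot+h)+w(\cdot-h)}2-\frac{L|h|^2}{2\e},
\]
the latter by concavity of $\rho_k$. Both functions therefore lie below $u$. Taking the supremum over $v$ and $w$, we see that $\e u$ is $L$-Lipschitz and that $\e\D^2u\le LI$ in the sense of distributions.

\smallskip
\emph{Step 2: gluing.} Given $\delta>0$, take a smooth convex function $\chi$ which vanishes on $(-\infty,0]$ and satisfies $0\le\chi'\le1$ and $\chi(t)\ge t-\delta$. If $v,w$ are subsolutions on an open set, then so is
\begin{equation}\label{eq:glue}
z=v+\chi(w-v).
\end{equation}
Indeed, put $\theta=\chi'(w-v)$. Since $\chi''\ge0$ and $\chi(t)\le t\chi'(t)$,
\[
\D^2z\ge(1-\theta)\D^2v+\theta\D^2w,\qquad z\le(1-\theta)v+\theta w,
\]
and $\rho_k$ is non-decreasing and concave. Note that $z\ge\max\{v,w-\delta\}$, and that $z=v$ where $w\le v$.

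As $v$ ranges over the periodic subsolutions, the open sets $\{v>u-\delta\}$ cover $\T^n$. Gluing the functions of a finite subcover gives a periodic subsolution between $u-2\delta$ and $u$. So $u$ is a uniform limit of periodic subsolutions $v_j$. Since $\Gamma_k$ is closed and convex, every mollification $\tilde u$ of $u$ satisfies $S+\D^2\tilde u\in\Gamma_k$. By \eqref{eq:basic} and Step 1,
\[
|S+\D^2\tilde u|\le\tr S+\Delta\tilde u\le\tr S+nL/\e.
\]
Hence $u\in C^{1,1}(\T^n)$, and almost everywhere $S+\D^2u\in\Gamma_k$ and $\Delta u\ge-\tr S$.

\smallskip
\emph{Step 3: maximality.} We claim that
\begin{equation}\label{eq:super}
\rho_k(S+\D^2u)\le(f+\e u)_+\quad\text{a.e.}
\end{equation}
Otherwise, by Rademacher's theorem, \eqref{eq:super} fails at a point $x_0$ where $\D u$ is differentiable. Let $T$ be the second order Taylor polynomial of $u$ at $x_0$. The matrix $S+\D^2T$ lies in $\inte\Gamma_k$, so there is $\eta>0$ with
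\[
\rho_k(S+\D^2T-2\eta I)>f(x_0)+\e u(x_0).
\]
For small $r\in(0,\frac12)$, the polynomial $w=T+\eta(\frac12r^2-|x-x_0|^2)$ is then a subsolution in $B_r(x_0)$, and $w<u$ on $\partial B_r(x_0)$. For large $j$ we have $w<v_j$ near this sphere. Inside the ball, replace $v_j$ by $v_j+\chi(w-v_j)$ with $\delta<\frac12\eta r^2$, and repeat this periodically. The result is a periodic subsolution whose value at $x_0$ is at least $w(x_0)-\delta>u(x_0)$, a contradiction.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:null} and \eqref{eq:super},
\[
\rho_k(S)\le\|(f+\e u_\e)_+\|_{L^k}.
\]
The functions $\e u_\e$ are uniformly bounded and $L$-Lipschitz, and $\Delta(\e u_\e)\ge-\e\tr S$. Along a sequence $\e\to0$, they converge uniformly to a periodic subharmonic function, that is, to a constant $c$. Then $\|f\|_{L^k}<\rho_k(S)\le\|(f+c)_+\|_{L^k}$, which forces $c>0$. So $\min u_\e>0$ for some $\e$, and the corresponding subsolutions $v_j$ are positive for large $j$.
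\end{proof}

\subsection{A gradient bound}

\begin{proposition}\label{prop:grad}
Let $p$ be as in Theorem \ref{thm:div}. If $v\in C^\infty(\T^n)$ and $I+\D^2v\in\Gamma_k$, then
\[
\|\D v\|_{L^{p'}(\T^n)}\le C(n,k,p).
\]
\end{proposition}

\begin{proof}
By Rolle's theorem, $\partial_iv$ has a zero on every unit segment parallel to $e_i$. If $k=n$, then $\partial_{ii}v\ge-1$, so $|\partial_iv|\le1$ and we are done.

Let $k<n$. By H\"older's inequality we may assume $1<p<n$. Set
\[
m=\frac{n-1}np'>1,\qquad\gamma=\frac n{p^*}<\frac n{k'}.
\]
Then $\frac\gamma{n-1}=1-\frac1m$, so $I+(m-1)\nu\otimes\nu=mP_\gamma(\nu)$. Take $\nu=\D v/|\D v|$, chosen arbitrarily where $\D v=0$. The periodic $C^1$ vector field $|\D v|^{m-1}\D v$ has divergence
\[
m|\D v|^{m-1}\langle P_\gamma(\nu),\D^2v\rangle,
\]
whose integral vanishes. Using \eqref{eq:P} and $\tr P_\gamma=n-\gamma$, we get
\begin{align*}
\Big(1-\frac{\gamma k'}n\Big)\int_{\T^n}|\D v|^{m-1}|I+\D^2v|\dx
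&\le\int_{\T^n}|\D v|^{m-1}\langle P_\gamma(\nu),I+\D^2v\rangle\dx\\
&=(n-\gamma)\int_{\T^n}|\D v|^{m-1}\dx.
\end{align*}
The function $g_i=|\partial_iv|^m$ has a zero on each unit segment parallel to $e_i$, so $\|g_i\|_{L^1}\le\|\D g_i\|_{L^1}$. The Sobolev inequality on $\T^n$ and the last display now give
\[
\|\partial_iv\|_{L^{p'}}^m=\|g_i\|_{L^{n/(n-1)}}\le C\|\D g_i\|_{L^1}\le C\int_{\T^n}|\D v|^{m-1}|\D^2v|\dx\le C\|\D v\|_{L^{p'}}^{m-1}.
\]
Summing over $i$ proves the claim.
\end{proof}

\section{Div-quasiconcave integrands}\label{sec:qc}
Let $A\in C^\infty(\T^n,\Gamma_k^*)$ and $\rho_k(S)=1$. Given a smooth $f\ge0$ with $\|f\|_{L^k}<1$, take $v$ from Proposition \ref{prop:sub}. The last inequality in \eqref{eq:basic} yields
\begin{equation}\label{eq:pair}
n\int_{\T^n}\rho_k^*(A)f\dx\le\int_{\T^n}\langle A,S+\D^2v\rangle\dx.
\end{equation}
The supremum of the left-hand side over all such $f$ is $n\|\rho_k^*(A)\|_{L^{k'}}$.

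\begin{proof}[Proof of Theorem \ref{thm:qc}]
If $\Div A=0$, the right-hand side of \eqref{eq:pair} equals $\langle\int_{\T^n}A\dx,S\rangle$. Taking the supremum over $f$ and then the infimum over $S$ proves the inequality.

The ray $P_{-t}(e_1)$, $t\ge0$, is parallel to the singular matrix $I-e_1\otimes e_1$. By Lemma \ref{lem:P}, the value of $(\rho_k^*)^\alpha$ along it is $(1+tk'/n)^{\alpha/k'}$, which is strictly convex in $t$ if $\alpha>k'$.
\end{proof}

\section{Elliptic estimates for the divergence}\label{sec:div}

\subsection{Elliptic estimates}

\begin{proof}[Proof of \eqref{eq:rho} and of Theorem \ref{thm:div}(a)]
After a fixed dilation, $A$ is supported in the cube $Q=(-\frac12,\frac12)^n$, and we extend it periodically. Apply \eqref{eq:pair} with $S=I$. As $I+\D^2v=\D(x+\D v)$, integration by parts and Proposition \ref{prop:grad} give
\[
n\int_Q\rho_k^*(A)f\dx\le-\int_Q\Div A\cdot(x+\D v)\dx\le C(n,k,p)\|\Div A\|_{L^p}.
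\]
Taking the supremum over $f$ proves \eqref{eq:rho}.

Now let $\K$ be as in (a). By compactness of $\K\cap\{|A|=1\}$, there is $c>0$ such that $A-c|A|I\in\Gamma_k^*$ for all $A\in\K$. Then $\langle A,M\rangle\ge c|A|\tr M\ge nc|A|\rho_k(M)$ for $M\in\Gamma_k$. So $\rho_k^*(A)\ge c|A|$ on $\K$, and (a) follows from \eqref{eq:rho}.
\end{proof}

\subsection{The case of exact constraints: optimality}
The counterexamples in \cite{GRS} are built from radial $k$-convex functions. One explicit radial family serves for both. For $0<\gamma\le n/k'$ and $0<\delta<\frac14$, put
\[
a=(\delta^2+|x|^2)^{-\gamma/2},\qquad b=\frac a{\delta^2+|x|^2},\qquad\tau=\frac{|x|^2}{\delta^2+|x|^2},
\]
and define the smooth field
\[
A_\delta=aI-\frac{\gamma b}{n-1}\big(|x|^2I-x\otimes x\big)=a\,P_{\gamma\tau}\Big(\frac x{|x|}\Big).
\]
It takes values in $\Gamma_k^*$ by Lemma \ref{lem:P}, and $a\le|A_\delta|\le\sqrt n\,a$ because $\gamma\le n-1$. Since $b$ is radial,
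\[
\Div\big(b(|x|^2I-x\otimes x)\big)=-(n-1)bx,\qquad\D a=-\gamma bx.
\]
Hence $\Div A_\delta=0$, and $\Div(\phi A_\delta)=A_\delta\D\phi$ for any scalar function $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:div}(b)]
Take $\gamma=n/(k'+\e)$ and $c=(1-\gamma k'/n)/\sqrt n>0$. By \eqref{eq:P}, all the fields $A_\delta$ take values in the closed convex cone
\[
\K^\e=\{B\in\Sym_n:\langle B,M\rangle\ge c|B||M|\text{ for all }M\in\Gamma_k\}.
\]
For $B\in\K^\e$, the ball of radius $c|B|$ around $B$ lies in $\Gamma_k^*$. Thus $\K^\e\subset\inte\Gamma_k^*\cup\{0\}$. Fix $0\le\phi\in C_c^\infty(\B^n)$ with $\phi=1$ on $B_{1/2}$. As $\delta\to0$, the functions $\Div(\phi A_\delta)$ stay uniformly bounded, while
\[
\int_{\B^n}|\phi A_\delta|^{k'+\e}\dx\ge\int_{B_{1/2}}(\delta^2+|x|^2)^{-n/2}\dx\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:div}(c)]
Let $k<n$ and $p^*=k'$, so that $p>1$. Take $\gamma=n/k'$, so that $\gamma+1=n/p$. Fix a smooth $\zeta\ge0$ which equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and set
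\[
\phi_\delta(x)=\zeta\Big(\frac{\log|x|}{\log\delta}\Big),\qquad\phi_\delta(0)=1.
\]
This function is smooth, equals $1$ on $B_\delta$, and vanishes outside $B_{\sqrt\delta}$. On $B_\delta$ we have $\tau\le\frac12$, so Lemma \ref{lem:P} gives $\rho_k^*(A_\delta)^{k'}=a^{k'}(1-\tau)\ge c(n)\delta^{-n}$. Hence $\|\rho_k^*(\phi_\delta A_\delta)\|_{L^{k'}}$ is bounded away from zero. On the other hand, as $\delta\to0$,
\[
\int_{\B^n}|\Div(\phi_\delta A_\delta)|^p\dx\le\frac C{|\log\delta|^p}\int_{\delta<|x|<\sqrt\delta}\frac{\mathrm dx}{|x|^n}\le C|\log\delta|^{1-p}\to0.\qedhere
\]
\end{proof}

\begin{remark}[The double divergence]
If $\frac1p<\frac1{k'}+\frac2n$, Proposition \ref{prop:grad} and the Sobolev--Poincar\'e inequality bound $v-\int_{\T^n}v$ in $L^{p'}$. Integrating by parts twice in \eqref{eq:pair} then gives \eqref{eq:rho}, and hence (a), with $\Div^2=\di\Div$ in place of $\Div$. Part (b) carries over as well, since $\Div^2(\phi A_\delta)=\langle A_\delta,\D^2\phi\rangle$. This recovers the maximal exponent $k'$ in \cite[Theorem D]{GRS}. We do not treat the other exponents in that theorem.
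\end{remark}

\section{Elliptic estimates in two dimensions}\label{sec:2d}
The slicing proof of \cite[Theorem A]{GRS} can also be shortened by using an inequality and a null Lagrangian. This gives the sharp constant $\frac14$, which De Philippis and Pigati \cite{DP} obtained when $\det A\ge0$.

\begin{proposition}
If $A\in C_c^\infty(\R^2,\R^{2\times2})$ and $a_{11},a_{22}\ge0$, then
\[
\int_{\R^2}\det A\dx\le\frac14\|\di A_1\|_{L^1}\|\di A_2\|_{L^1}.
\]
\end{proposition}

\begin{proof}
We may assume that $A$ is supported in $Q=(0,R)^2$. Let $g_1(x_2)=\int_\R(\di A_1)_+\,\mathrm dx_1$ and $g_2(x_1)=\int_\R(\di A_2)_+\,\mathrm dx_2$, so that $\int_\R g_i=\frac12\|\di A_i\|_{L^1}$. The $C^1$ functions
\[
U=\int_0^{x_2}g_1-\int_0^{x_1}a_{12}(t,x_2)\,\mathrm dt,\qquad
W=\int_0^{x_1}g_2-\int_0^{x_2}a_{21}(x_1,t)\,\mathrm dt
\]
satisfy $\partial_1U=-a_{12}$, $\partial_2U\ge a_{11}\ge0$, $\partial_2W=-a_{21}$ and $\partial_1W\ge a_{22}\ge0$. Hence
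\[
\int_Q\det A\dx\le\int_Q\mathrm dW\wedge\mathrm dU=\int_{\partial Q}W\,\mathrm dU=\int_\R g_1\int_\R g_2.
\]
For the last step, note that $U$ equals $0$ and $\int_\R g_1$ on the lower and upper sides of $Q$, while $W$ equals $0$ and $\int_\R g_2$ on the left and right sides.
\end{proof}

\end{document}
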